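\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\def\p{\partial}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\SS{{\mathbb S}}
\def\T{{\mathcal T}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\1{{\mathbf 1}}

\title{The mean field limit of the Kuramoto model on graphs:\\
a proof by sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Large Kuramoto networks are commonly studied through a transport equation for
the distribution of the phases. Kaliuzhnyi-Verbovetskyi and Medvedev justified
this equation for graph sequences with non-Lipschitz limit by showing that the
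local empirical measures converge to its solution almost surely. We give a
short, self-contained proof of their theorem. Once the oscillators in each block
are sorted by initial phase, the finite network and its mean field limit become
solutions of one ordinary differential equation for functions on the unit
square, with nearby kernels and nearby initial data. A single application of
Gronwall's inequality compares them. The proof needs no fixed point theory for
measures and no auxiliary models. It applies to every bounded measurable graphon
and gives an explicit error bound.
\end{abstract}

\section{Introduction}

The Kuramoto model (KM) describes a population of phase oscillators that
interact in pairs. Much of what is known about synchronization in large
populations comes from replacing the model by its mean field equation
\cite{StrMir91}. This paper is about the justification of that replacement when
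the oscillators are coupled through a graph.

We work in the setting of \cite{KVM18}. Let $I=[0,1]$, $\SS=\R/2\pi\Z$,
$[n]=\{1,\dots,n\}$, and $\T=[0,T]$ for a fixed $T>0$. Functions on $\SS$ are
identified with $2\pi$-periodic functions on $\R$. Partition $I$ into the
intervals $I_{n,i}=[\frac{i-1}{n},\frac in)$, $i\in[n]$, adding the point $1$ to
the last one. Given a measurable function $W$ on $I^2$ (the graphon), let $W_n$
be the step function whose value on $I_{n,i}\times I_{n,j}$ is
\[
W_{n,ij}=n^2\int_{I_{n,i}\times I_{n,j}}W(x,y)\,dxdy .
\]
The KM with $N$ oscillators is the system
\begin{equation}\label{KM}
\dot u_{N,j}=\frac1N\sum_{k=1}^N W_{N,jk}\,D(u_{N,k}-u_{N,j}),\qquad
u_{N,j}(0)=u^0_{N,j}\in[0,2\pi),\qquad j\in[N],
\end{equation}
which we solve in $\R^N$. The function $D$ is $2\pi$-periodic, and
\begin{equation}\label{bounds}
|W|\le1,\qquad |D|\le 1,\qquad |D(u)-D(v)|\le|u-v| .
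\end{equation}
A change of $W$ on a null set affects nothing below, so we take $W$ to be Borel.

\begin{ex}\label{ex.band}
Let $W(x,y)=a$ if $\min\{|x-y|,1-|x-y|\}\le h$, and $W(x,y)=b$ otherwise. These
discontinuous graphons are the limits of nearest-neighbor ($a=1$, $b=0$) and
small-world ($a=1-b$, $0<b<1/2$) graphs.
\end{ex}

The mean field equation associated with \eqref{KM} is
\begin{gather}
\p_t\rho+\p_u(V\rho)=0,\qquad \rho(0,u,x)=\rho^0(u,x),\label{MF}\\
V(t,u,x)=\int_I\int_\SS W(x,y)D(v-u)\,d\nu^y_t(v)\,dy,\qquad
d\nu_t^x(u)=\rho(t,u,x)\,du.\label{VF}
\end{gather}
As in \cite{KVM18}, the function $\rho^0$ is measurable, $\rho^0(\cdot,x)$ is
the density of a probability measure $\nu_0^x$ on $\SS$ for every $x\in I$, and
\begin{equation}\label{Riem}
x\mapsto\int_\SS f\,d\nu_0^x\quad\text{is Riemann integrable for each }
f\in C(\SS).
\end{equation}
To compare \eqref{KM} with \eqref{MF}, take $N=nm$, split $[N]$ into the blocks
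$B_i=\{(i-1)m+1,\dots,im\}$, and form the local empirical measures on $\SS$,
\begin{equation}\label{EM}
\nu^x_{n,m,t}=\frac1m\sum_{j\in B_i}\delta_{u_{N,j}(t)},\qquad
x\in I_{n,i},\ i\in[n].
\end{equation}
The error of the mean field approximation is
\begin{equation}\label{err}
\Delta_{n,m}=\sup_{t\in\T}\int_I d(\nu^x_{n,m,t},\nu^x_t)\,dx,\qquad
d(\mu,\eta)=\sup_f\Big|\int_\SS f\,d\mu-\int_\SS f\,d\eta\Big|,
\end{equation}
where $f$ ranges over the $1$-Lipschitz functions on $\SS$. The main theorem of
Kaliuzhnyi-Verbovetskyi and Medvedev \cite{KVM18} says that $\Delta_{n,m}\to0$
almost surely (a.s.) as $n,m\to\infty$, provided that for each $N$
\begin{equation}\label{random}
u^0_{N,1},\dots,u^0_{N,N}\ \text{are independent, and $u^0_{N,j}$ has law
$\nu_0^{j/N}$.}
\end{equation}

Rigorous mean field limits go back to Dobrushin \cite{Dob79} and Neunzert
\cite{Neu84}, among others. Neunzert's method was applied to the KM on complete
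graphs in \cite{Lan05} and to Lipschitz graphons in \cite{ChiMed19}. The proof
in \cite{KVM18} sets up a fixed point problem in a complete space of
measure-valued functions, and proves separate stability estimates with respect
to the initial measure and to the kernel. It then connects \eqref{KM} to
\eqref{MF} through an auxiliary particle system and an auxiliary mean field
equation. The method has been extended to other graph limits
\cite{GkoKue22,KueXu22}. The same chain of approximations is used in the recent
work \cite[\S2]{GwiRys26}, where it is observed that the continuity condition
imposed on $W$ in \cite{KVM18} is not needed. Related limit theorems have been
obtained by coupling with independent nonlinear processes and by stability
estimates for the limiting equation \cite{BCW23,JPS25,APP24}; see also the
survey \cite{AyiPou24}.

Our aim is a direct proof of the theorem of \cite{KVM18}. We borrow two ideas.
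The first is to describe the mean field dynamics by quantile functions, as
Carrillo, Choi, Ha, Kang, and Kim \cite{CCHKK14} did for all-to-all coupling.
The second, due to Medvedev \cite{Med14}, is to regard a finite network as a
step function solving a nonlocal equation. We link them by sorting the
oscillators within each block. This places the finite network on the same square
as the quantile functions and makes the two initial conditions close. The sorting
costs little, because permutations within blocks do not change $W_n$. Thus
Dobrushin's coupling \cite{Dob79} is realized by a relabeling of the vertices,
and no distance between measures has to be propagated in time. Apart from
textbook real analysis and probability, we use only Hoeffding's lemma, which is
stated in \eqref{Hoeff}.

Section~\ref{sec.quantile} introduces the equation on the square, proves its
stability, and embeds the KM in it. In Section~\ref{sec.apply} we identify the
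solution of \eqref{MF}, approximate the data, and prove the main theorem.
Section~\ref{sec.discuss} comments on the method.

\section{The quantile equation}\label{sec.quantile}

\subsection{Existence and continuous dependence}

Let $Q=I^2$, with points $p=(x,s)$ and $q=(y,r)$. We equip $Q$ and $Q^2$ with the
products of the Lebesgue $\sigma$-algebras of the factors. Let $B(Q)$ be the
Banach space of bounded measurable functions on $Q$ with the supremum norm.
Throughout, $\|\cdot\|_1$ is the $L^1$-norm of a function over its domain. For a
measurable kernel $K:Q^2\to[-1,1]$, consider
\begin{equation}\label{QE}
\p_tU(t,p)=\int_Q K(p,q)\,D\big(U(t,q)-U(t,p)\big)\,dq .
\end{equation}
The following lemma is an $L^1$ version of the basic estimate of \cite{Med14}.

\begin{lem}\label{lem.stab}
For each initial condition in $B(Q)$, equation \eqref{QE} has a unique solution
in $C^1(\T,B(Q))$. Solutions $U$ and $\tilde U$ with kernels $K$ and $\tilde K$
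satisfy
\begin{equation}\label{stab}
\|U(t)-\tilde U(t)\|_1\le
e^{2t}\Big(\|U(0)-\tilde U(0)\|_1+\tfrac12\|K-\tilde K\|_1\Big),\qquad t\in\T.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{bounds}, the integrands in \eqref{QE} for $(K,U)$ and for
$(\tilde K,\tilde U)$ differ by at most
\[
|K-\tilde K|(p,q)+|U-\tilde U|(t,p)+|U-\tilde U|(t,q).
\]
With $K=\tilde K$, this shows that the right-hand side of \eqref{QE} is globally
Lipschitz on $B(Q)$, so Picard's theorem applies. In general, integration over
$[0,t]\times Q^2$ shows that
$\phi(t)=\|U(t)-\tilde U(t)\|_1+\frac12\|K-\tilde K\|_1$ satisfies
$\phi(t)\le\phi(0)+2\int_0^t\phi$. Gronwall's inequality gives \eqref{stab}.
\end{proof}

\subsection{Two solutions}\label{sec.two}

For $(x,u)\in I\times[0,2\pi]$, define the initial distribution functions
\[
F(x,u)=\int_0^u\rho^0(v,x)\,dv,\qquad
F_{n,m}(x,u)=\frac1m\sum_{j\in B_i}\1\{u^0_{N,j}\le u\}\quad(x\in I_{n,i}).
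\]

\emph{The mean field solution.} The quantile function
$U^0(x,s)=\min\{u\in[0,2\pi]:F(x,u)\ge s\}$ satisfies
\begin{equation}\label{quant}
U^0(x,s)\le u\iff s\le F(x,u).
\end{equation}
Hence $U^0\in B(Q)$, and $U^0(x,\cdot)$ has law $\nu_0^x$. Here and below, the
law of a real function on $I$ means the image of Lebesgue measure under it, taken
modulo $2\pi$. From now on, $U$ is the solution of \eqref{QE} with
\[
K(p,q)=W(x,y),\qquad U(0)=U^0 .
\]

\emph{The sorted network.} Cut $Q$ into the $N$ rectangles
$I_{n,i}\times I_{m,l}$, each of area $1/N$. Order each block $B_i$ by increasing
initial phase, breaking ties by index. If $j$ is the $l$th element of $B_i$ in
this order, put $R_j=I_{n,i}\times I_{m,l}$. This assignment is made once, at
$t=0$, and the phases need not stay ordered afterwards. Set
\[
\tilde U(t,\cdot)=u_{N,j}(t)\ \text{ on }R_j,\qquad
\tilde K=W_{N,jk}\ \text{ on }R_j\times R_k .
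\]

\begin{lem}\label{lem.sort}
The function $\tilde U$ solves \eqref{QE} with kernel $\tilde K$, and
$\tilde U(t,x,\cdot)$ has law $\nu^x_{n,m,t}$. Moreover,
\[
\|\tilde U(0)-U^0\|_1=\|F_{n,m}-F\|_1,\qquad
\|\tilde K-K\|_1\le2\|W-W_n\|_1 .
\]
\end{lem}

\begin{proof}
For $p\in R_j$, equation \eqref{QE} for $(\tilde K,\tilde U)$ is the $j$th
equation of \eqref{KM}. For $x\in I_{n,i}$, the segment $\{x\}\times I$ meets
each $R_j$, $j\in B_i$, in length $1/m$, which gives the law \eqref{EM}.

By the sorting and by \eqref{quant}, the sets $\{s:\tilde U(0,x,s)\le u\}$ and
$\{s:U^0(x,s)\le u\}$ are initial segments of $I$, of lengths $F_{n,m}(x,u)$ and
$F(x,u)$. Integrating in $s$ first, we get
\[
\|\tilde U(0)-U^0\|_1
=\int_Q\int_0^{2\pi}\big|\1\{\tilde U(0,p)\le u\}-\1\{U^0(p)\le u\}\big|\,du\,dp
=\|F_{n,m}-F\|_1 .
\]

Let $j\in B_i$ and $k\in B_{i'}$. On $R_j\times R_k$, the difference
$\tilde K(p,q)-W_n(x,y)$ equals $W_{N,jk}-W_{n,ii'}$. This is also the value of
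$W_N-W_n$ on $I_{N,j}\times I_{N,k}$, and both sets have measure $N^{-2}$. Hence
\[
\|\tilde K-K\|_1\le\|W_N-W_n\|_1+\|W_n-W\|_1 .
\]
Since $n$ divides $N$, the function $W_N-W_n$ is obtained by averaging $W-W_n$
over the cells $I_{N,j}\times I_{N,k}$. Averaging does not increase the
$L^1$-norm, so $\|W_N-W_n\|_1\le\|W-W_n\|_1$.
\end{proof}

\section{Application to the Kuramoto model}\label{sec.apply}

\subsection{The initial value problem}

We first check that $U$ represents the solution of \eqref{MF}. The notion of
solution is that of \cite{KVM18}, and the argument is the classical method of
characteristics.

\begin{df}
A measurable function $\rho$ on $\T\times\SS\times I$ is a weak solution of
\eqref{MF}, \eqref{VF} if, for almost every (a.e.) $x\in I$, the measures
$\nu^x_t$, $t\in\T$, are probability measures depending weakly continuously on
$t$, and
\begin{equation}\label{weak}
\int_0^T\!\!\int_\SS(\p_tw+V\p_uw)\,\rho\,du\,dt
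+\int_\SS w(0,u)\rho^0(u,x)\,du=0
\end{equation}
for all $w\in C^1(\T\times\SS)$ supported in $[0,T)\times\SS$.\footnote{The
preprint of \cite{KVM18} prints $(0,T]$ for this interval, but the computation
there uses $w(T,\cdot)=0$, as we do.}
\end{df}

\begin{thm}\label{thm.ivp}
The problem \eqref{MF}, \eqref{VF} has a unique weak solution, up to null sets.
For a.e.\ $x\in I$ and all $t\in\T$, the measure $\nu_t^x$ is the law of
$U(t,x,\cdot)$.
\end{thm}

\begin{proof}
Let probability measures $\nu_t^y$ be measurable in $y$ and, for a.e.\ $y$,
weakly continuous in $t$. Then the field $V$ in \eqref{VF} is bounded by $1$,
measurable in $x$, continuous in $t$, and periodic and $1$-Lipschitz in $u$. So
$\dot u=V(t,u,x)$ has a flow $\Phi_t^x:u(0)\mapsto u(t)$ on $\R$, which descends
to $\SS$. Both $\Phi^x_t(u)$ and its inverse $\Psi_t^x(u)$ are Lipschitz in
$(t,u)$. As a limit of Picard iterates, $\Phi^x_t(u)$ is measurable in $x$.

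\emph{Existence.} Define $\nu_t^x$ to be the law of $U(t,x,\cdot)$, which is
weakly continuous in $t$. Then \eqref{QE} reads $\p_tU=V(t,U,x)$, so
$U(t,x,s)=\Phi_t^x(U^0(x,s))$ and $\nu_t^x(A)=\nu_0^x(\Psi_t^xA)$. Lipschitz maps
take null sets to null sets, so $\nu_t^x$ has a density. The formula
$\rho(t,u,x)=\liminf_{k\to\infty}k\,\nu_t^x([u,u+\frac1k])$ gives a jointly
measurable version of it. Integrating the identity
\[
\frac{d}{dt}\,w(t,U)=\p_tw(t,U)+V(t,U,x)\,\p_uw(t,U)
\]
over $(t,s)\in\T\times I$ gives \eqref{weak}.

\emph{Uniqueness.} Let $\rho$ be any weak solution, with its own $\nu$, $V$,
$\Phi$, $\Psi$, and fix $x$ as in the definition. Since $\rho(\cdot,\cdot,x)$ is
integrable, mollification and dominated convergence extend \eqref{weak} to
Lipschitz $w$ vanishing near $t=T$. Take $w(t,u)=\chi(t)f(\Psi^x_t(u))$, where
$f$ is Lipschitz on $\SS$ and $\chi\in C^1(\T)$ vanishes near $T$. The second
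factor is constant along trajectories, so $\p_t+V\p_u$ annihilates it wherever
it is differentiable, that is, a.e. As $\chi(0)=-\int_0^T\chi'$, identity
\eqref{weak} becomes
\[
\int_0^T\chi'(t)\Big[\int_\SS f\circ\Psi_t^x\,d\nu_t^x
-\int_\SS f\,d\nu_0^x\Big]dt=0 .
\]
The bracket is continuous in $t$ and $\chi$ is arbitrary, so the bracket is zero
for all $t$ and $f$. Thus $\Phi_t^x$ carries $\nu_0^x$ to $\nu_t^x$, and
$\hat U(t,x,\cdot):=\Phi_t^x(U^0(x,\cdot))$ has law $\nu_t^x$ for a.e.\ $x$.
Substituting this into \eqref{VF} turns $\p_t\hat U=V(t,\hat U,x)$ into
\eqref{QE} with kernel $K$. By Lemma~\ref{lem.stab}, $\hat U=U$.
\end{proof}

\subsection{Approximation}

It remains to control the two norms in Lemma~\ref{lem.sort}. The dependence of
the initial distribution on $x$ will enter through
\[
\beta_n=\int_I\int_0^{2\pi}\,
\sup_{y\in I\cap\mathbb Q,\ |y-x|\le1/n}|F(y,u)-F(x,u)|\,du\,dx .
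\]

\begin{lem}\label{lem.approx}
$\|W-W_n\|_1\to0$ and $\beta_n\to0$ as $n\to\infty$.
\end{lem}

\begin{proof}
The first claim is clear for continuous $W$. It extends to all $W$ by density,
since $W\mapsto W_n$ is a linear contraction of $L^1(I^2)$.

A Riemann integrable function is continuous a.e. Applying \eqref{Riem} to a
countable dense subset of $C(\SS)$, we see that $y\mapsto\nu_0^y$ is weakly
continuous at a.e.\ point $x$. Since $\nu_0^x$ has no atoms, at such a point
$F(y,u)\to F(x,u)$ as $y\to x$, for every $u$. Dominated convergence gives
$\beta_n\to0$.
\end{proof}

Hoeffding's lemma \cite{Hoe63} states that a random variable $\xi$ with values
in $[0,1]$ satisfies
\begin{equation}\label{Hoeff}
\E\, e^{\lambda(\xi-\E\xi)}\le e^{\lambda^2/8},\qquad\lambda\in\R.
\end{equation}

\begin{lem}\label{lem.sample}
Assume \eqref{random}, and let $\gamma_m=\sqrt{m^{-1}\log(2m)}$. For all
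$n,m\in\N$,
\[
\P\big(\|F_{n,m}-F\|_1>\beta_n+2\pi\gamma_m\big)\le(2m^2)^{-n}.
\]
\end{lem}

\begin{proof}
Put
\[
S_i(u)=\sum_{j\in B_i}\big(\1\{u^0_{N,j}\le u\}-F(j/N,u)\big),\qquad
Z=\frac1{2\pi}\int_0^{2\pi}\sum_{i=1}^n|S_i(u)|\,du .
\]
Since $|j/N-x|\le1/n$ for $j\in B_i$ and $x\in I_{n,i}$, we have
$\|F_{n,m}-F\|_1\le\beta_n+2\pi Z/N$. Jensen's inequality, independence, the
bound $e^{|z|}\le e^z+e^{-z}$, and \eqref{Hoeff} give, for $\lambda>0$,
\[
\E\, e^{\lambda Z}\le
\frac1{2\pi}\int_0^{2\pi}\prod_{i=1}^n\E\, e^{\lambda|S_i(u)|}\,du
\le\big(2e^{m\lambda^2/8}\big)^n .
\]
Markov's inequality with $\lambda=4\gamma_m$ yields
$\P(Z>N\gamma_m)\le(2e^{-2m\gamma_m^2})^n=(2m^2)^{-n}$.
\end{proof}

\subsection{The main result}

Part (b) of the next theorem is the main theorem of \cite{KVM18}, with an error
bound added. Nothing is assumed about the joint law of the initial data for
different $N$.

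\begin{thm}\label{thm.main}
Assume \eqref{bounds} and \eqref{Riem}.
\begin{enumerate}
\item[(a)] For all $n,m\in\N$ and arbitrary initial phases,
\[
\Delta_{n,m}\le e^{2T}\big(\|F_{n,m}-F\|_1+\|W-W_n\|_1\big).
\]
\item[(b)] Under \eqref{random}, almost surely, all but finitely many pairs
$(n,m)$ satisfy
\begin{equation}\label{rate}
\Delta_{n,m}\le
e^{2T}\Big(\|W-W_n\|_1+\beta_n+2\pi\sqrt{m^{-1}\log(2m)}\Big).
\end{equation}
In particular, for each $\epsilon>0$ there are a nonrandom $n_1$ and an a.s.\
finite $m_1$ such that, almost surely,
\[
\sup_{t\in\T}\int_I d(\nu^x_{n,m,t},\nu_t^x)\,dx<\epsilon
\qquad\text{for all }n\ge n_1,\ m\ge m_1 .
\]
\end{enumerate}
\end{thm}

\begin{proof}
(a) By Lemma~\ref{lem.sort} and Theorem~\ref{thm.ivp}, for a.e.\ $x$ and all $t$,
\[
d(\nu^x_{n,m,t},\nu^x_t)
=\sup_f\Big|\int_I\big[f(\tilde U(t,x,s))-f(U(t,x,s))\big]ds\Big|
\le\int_I|\tilde U-U|(t,x,s)\,ds .
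\]
Integrate over $x$, apply \eqref{stab}, and insert the two relations of
Lemma~\ref{lem.sort}.

(b) We have
$\sum_{m\ge1}\sum_{n\ge1}(2m^2)^{-n}=\sum_{m\ge1}(2m^2-1)^{-1}<\infty$. So
\eqref{rate} follows from (a), Lemma~\ref{lem.sample}, and the Borel--Cantelli
lemma. By Lemma~\ref{lem.approx}, there are nonrandom $n_1$ and $m_0$ such that
the right-hand side of \eqref{rate} is less than $\epsilon$ for $n\ge n_1$ and
$m\ge m_0$. Take $m_1\ge m_0$ larger than the second entry of each of the
finitely many exceptional pairs.
\end{proof}

\begin{rem}
The threshold $m_1$ does not depend on $n$. One may equally take $m_1$ nonrandom
and let $n_1$ absorb the exceptional pairs. One of the two must depend on the
sample, here as in \cite{KVM18}. Indeed, let $W=0$ and $\rho^0=1/(2\pi)$. With
probability $2^{-N}$, all phases lie in the arc $[0,\pi]$. Taking $f$ in
\eqref{err} to be the distance to this arc then gives $\Delta_{n,m}\ge\pi/8$.
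\end{rem}

\begin{rem}
The theorem is sometimes stated with \eqref{random} replaced by the assumption
that $\nu^x_{n,m,0}\to\nu_0^x$ weakly for a.e.\ $x$ (cf.~\cite[\S2.3]{Med26}).
For the KM, this version also follows from (a). Since $\nu_0^x$ has no atoms,
$F_{n,m}\to F$ a.e., and hence in $L^1$.
\end{rem}

\section{Discussion}\label{sec.discuss}

The mean field limit of the KM with labels in $I$ is the continuum limit of the
same network with labels in $I^2$. If the label space is kept fixed, the two
limits agree only in special situations, for instance when each $\nu_t^x$ is a
point mass \cite{PauTre22}. Adding the rank of the initial phase to the label
removes this restriction. As a result, Lemma~\ref{lem.stab} does the work of five
separate steps in \cite{KVM18}: completeness of the space of measure-valued
functions, the contraction argument, continuity in the initial measure,
continuity in the kernel, and the comparison of two particle systems. Sorting
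also simplifies the probabilistic step, which concerns sums of independent
indicators instead of a supremum over test functions.

Neither symmetry nor continuity of $W$ was used. Regularity of the data affects
only the rate. The discontinuities of the graphons in Example~\ref{ex.band} meet
$O(n)$ of the $n^2$ cells, so $\|W-W_n\|_1=O(n^{-1})$. If $F$ is also Lipschitz in
$x$, uniformly in $u$, then $\beta_n=O(n^{-1})$, and \eqref{rate} gives
\[
\Delta_{n,m}=O\big(n^{-1}+\sqrt{m^{-1}\log(2m)}\big)\qquad\text{a.s.}
\]

The sorting relies on the state of an oscillator being one-dimensional, as it is
in the theorem of \cite{KVM18}. For multidimensional states, including phases
paired with random intrinsic frequencies, it would have to be replaced by a
transport map. We do not pursue that extension here.

\end{document}
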